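\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\oo}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\dC}{\widehat{C}}
\newcommand{\op}{\operatorname}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\curl}{\operatorname{curl}}
\numberwithin{equation}{section}

\title{Bernstein--Sato polynomials and pencils of Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
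L\H{o}rincz classified the $G$-finite functions on the irreducible reduced prehomogeneous vector spaces, with one exception, and determined witness representations and their Bernstein--Sato polynomials. For pencils of $3\times3$ Hermitian matrices his proof rests on computer calculations. We give a short proof by hand. When the monodromy is two-dimensional, the dual discriminant is the fourth power of a transvectant, whose action can be read off from one leading term. When it is three-dimensional, restriction to block diagonal matrices turns the algebraic function into a polynomial. Minimality of the functional equations follows by counting the poles of a Gaussian integral.
\end{abstract}

\maketitle

\section*{Introduction}

Let a connected reductive group $G$ act on a vector space $X$ with a dense orbit. An analytic function on a domain of $X$ is $G$-finite if the module it generates over the Lie algebra of $G$ is a finite dimensional rational $G$-module. The first examples are the semi-invariants, whose $b$-functions are listed in \cite{Kim82} for irreducible $X$. The general notion is due to L\H{o}rincz \cite{Lor}, who uses it to construct equivariant $\D$-modules.

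We reprove the main theorem of \cite{Lor}, by which we mean the classification of $G$-finite functions, witness representations and their Bernstein--Sato polynomials on the irreducible reduced spaces other than $(\SL_5\times\GL_4,\Lambda_2\oo\Lambda_1)$. It consists of Corollary 3.2 (for these spaces), Proposition 4.3 and Theorems 4.5 and 4.6 there, and of Proposition \ref{prop:gfin} and Theorems \ref{thm:two} and \ref{thm:three} here. The excluded space and the separate result on castling are not discussed.

The difficulty lies in the Bernstein--Sato polynomials. In \cite{Lor}, the one for binary cubics is deduced from a duality theorem and the character of a local cohomology module. For pencils of matrices, a computer program pushes an operator of order $12$ down to a ring of invariants. The calculation is finished with a Gr\"obner basis for Theorem 4.5, and with a long truncated series and further programs for Theorem 4.6. Characteristic cycles and microdifferential operators then show that the polynomials found are minimal. We know of no other proof.

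Our argument uses no computer and no result of \cite{Lor}. It shares with that paper only the published tables that single out the five spaces to be studied. In Section \ref{sec:alg} we prove minimality by integration by parts, and in Section \ref{sec:gfin} we identify $G$-finite functions with matrix coefficients. Section \ref{sec:class} contains the two main steps. The first writes the operator of order $12$ as the fourth power of an operator of order $3$. Symmetry determines the action of the latter up to scalars, and these can be seen where two roots of a cubic collide (Lemma \ref{lem:lead}). The second, for pairs of symmetric matrices, is a restriction formula (Lemma \ref{lem:res}). It expresses the remaining Bernstein--Sato polynomial through the norms of two explicit polynomials.

Several tools are classical. Integration by parts goes back to Bernstein \cite{Ber}. For semi-invariants, the Gaussian integral is treated by Igusa \cite[Chapter 6]{Igu} and minimality by Gyoja \cite[Corollary 2.5.10]{Gyo}. The uniform model for the pencils is that of Kimura and Muro \cite{KM}, and the idea of letting the cubic operators act on functions of a binary cubic is from \cite{Lor}. Lemma \ref{lem:rad} is a rank three form of Sekiguchi's radial part formula \cite{Sek}, and transvectants belong to classical invariant theory \cite{GY}. Lemma \ref{lem:res} is modelled on Harish-Chandra's restriction theorem, and uses his reduction to the Laplacian by commutators \cite{HC} (see also \cite{Hec}). The closest vector-valued calculation that we know is Shimeno's \cite{Shi}, on $\SL_3(\mathbb R)/\op{SO}_3$. Lemma \ref{lem:norm} is a $b$-function formula of a familiar kind (compare \cite{SS}). All of these lemmas are proved below.

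\section{Algebraic functions and their Bernstein--Sato polynomials}\label{sec:alg}

Let $X=\C^n$, let $\D_X$ be the Weyl algebra, and fix $0\neq f\in\C[X]$. Put $D=\{f=0\}$ and $U=X\setminus D$. An \emph{algebraic function along $D$} is a local branch of a regular function on a connected finite \'etale cover $\widetilde U\to U$. We write $\doteq$ for equality up to a non-zero constant factor.

If the cover is Galois with group $\Gamma$, then
\begin{equation}\label{eq:decomp}
\C[\widetilde U]=\bigoplus_\chi \mc M^\chi\oo\chi,\qquad \mc M^\chi=\Hom_\Gamma(\chi,\C[\widetilde U]),
\end{equation}
where $\chi$ runs over the irreducible representations of $\Gamma$. Vector fields lift uniquely to $\widetilde U$, so this is a decomposition of $\D_X\times\Gamma$-modules. The module $\mc M^\chi$ consists of the sections of a regular connection on $U$ of rank $\dim\chi$ with irreducible monodromy. It therefore has a unique simple $\D_X$-submodule $\mc S^\chi$, the minimal extension \cite[Section 3.4]{HTT}, and $\mc M^\chi=\mc S^\chi[1/f]=\mc S^\chi(*D)$. In particular, the summands of (\ref{eq:decomp}) are indecomposable.

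Let $h\neq0$ be algebraic along $D$. Its \emph{Bernstein--Sato polynomial} $b_h(s)$ is the monic generator of the ideal of all $c\in\C[s]$ with $c(s)f^sh\in\D_X[s]\cdot f^{s+1}h$. An equation of this kind is polynomial in $s$ after division by $f^s$, so it is enough to check it for integers $s\geq0$.

For a polynomial $p$, let $p^*$ be obtained by conjugating the coefficients. Then $p^*(\partial)$ is adjoint to multiplication by $p$ for the Gaussian norm on polynomials,
\[
\|\varphi\|^2=\pi^{-n}\int_X|\varphi|^2e^{-|x|^2}dx.
\]

\begin{lemma}\label{lem:min}
If $f^*(\partial)\cdot f^{s+1}h=b(s)f^sh$, where $b\neq 0$ is a polynomial with only real roots, then $b_h\doteq b$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of $|h'|^2$ over all branches $h'$ of $h$. It is single-valued on $U$. After multiplication by a power of $f$, any derivative of $h$ becomes integral over $\C[X]$, and hence of polynomial growth. In particular, for some $k$ the integral
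\[
Z(s)=\int_U|f|^{2s}\,\Phi\, e^{-|x|^2}dx
\]
is holomorphic for $\op{Re}s>k$ and positive for real $s>k$.

Suppose that $P\cdot f^{s+N}h=c(s)f^sh$ with $P\in\D_X[s]$. This holds for every branch, and $P$ commutes with antiholomorphic functions, so $P(f^N|f|^{2s}\Phi)=c(s)|f|^{2s}\Phi$. For $\op{Re}s\gg0$, all the derivatives involved tend to zero along $D$ and have polynomial growth. Integration by parts gives
\begin{equation}\label{eq:parts}
c(s)Z(s)=\int_U f^N|f|^{2s}\,\Phi\cdot P^{t}\big(e^{-|x|^2}\big)\,dx,
\end{equation}
and the right side is holomorphic for $\op{Re}s>k-N/2$.

With $P=f^*(\partial)$ and $N=1$, this says that $b(s)Z(s)=Z(s+1)$. Thus $Z$ continues meromorphically by
\[
Z(s)=\frac{Z(s+N)}{b(s)b(s+1)\cdots b(s+N-1)}.
\]
Let $\alpha$ be a real number smaller than all roots of $b$, and take $N\gg0$. Since $Z(\alpha+N)>0$, the order of the pole of $Z$ at $\alpha$ is the number of roots of $b$ in $\alpha+\Z$, with multiplicity. On the other hand, iterating the equation for $b_h$ allows us to take $c(s)=b_h(s)\cdots b_h(s+N-1)$ in (\ref{eq:parts}). So this order is at most the number of roots of $b_h$ in $\alpha+\Z$. Summing over the classes modulo $\Z$ gives $\deg b\leq\deg b_h$. As $b_h$ divides $b$, we are done.
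\end{proof}

\section{$G$-finite functions and witness representations}\label{sec:gfin}

Now let $X$ be a representation of a connected reductive group $G$ with a dense orbit $O=G\cdot x^0\cong G/H$. Let $\lie$ be the Lie algebra of $G$ and $\Gamma=H/H^0$. We take for $f$ a reduced equation of the codimension one part $D$ of $X\setminus O$ (so $f=1$ if there is none), and write $\sigma$ for its weight. Every domain meets $O$, so it suffices to describe germs at $x^0$.

\begin{prop}\label{prop:gfin}
The algebra of $G$-finite functions is
\[
\C[G/H^0]=\bigoplus_\chi\mc S^\chi(*D)\oo\chi,
\]
a sum of indecomposable $\D_X\times\Gamma$-modules indexed by the irreducible representations of $\Gamma$. If $D$ is empty, this algebra is $\C[X]$. If $D$ is irreducible, the summands with $\dim\chi=1$ are the modules $\C[X]_f\cdot f^\alpha$, where $\alpha\in\mathbb Q\cap[0,1)$ and $\alpha\sigma$ is a character of $G$.
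\end{prop}

\begin{proof}
If $h$ is $G$-finite, then $h(gx^0)=(g^{-1}h)(x^0)$ for $g$ near $1$. The right side is a matrix coefficient, so it is regular on $G$. It is right invariant under a neighborhood of $1$ in $H$, and hence under $H^0$. Conversely, $\C[G/H^0]$ is a rational $G$-module.

Since $U\setminus O$ has codimension at least two, the Galois cover $G/H^0\to O$ extends to an \'etale cover of $U$ with the same regular functions. Now use (\ref{eq:decomp}). If $D$ is empty, the cover is trivial. If $D$ is irreducible, then $H_1(U,\Z)=\Z$, so every cyclic cover is obtained by extracting a root of $f$. Finally, $f^\alpha$ is $G$-finite exactly when $\alpha\sigma$ is a character.
\end{proof}

For an irreducible $G$-module $V_\lambda$, put $\mc P(\lambda)=\D_X\oo_{U\lie}V_\lambda$. Following \cite[Definition 3.8]{Lor}, we call $\lambda$ a \emph{witness representation} for $\mc S^\chi$ if the isotypic component $(\mc S^\chi)_\lambda$ is non-zero and the generic rank of $\mc P(\lambda)$ over $\C[X]$ is $\dim\chi$.

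\begin{lemma}\label{lem:wit}
Let $h\in\mc M^\chi\oo\chi$ satisfy $U\lie\cdot h\cong V_\lambda$, with $\dim V_\lambda=\dim\chi$. Assume that the roots of $b_h$ are negative. Then $\D_Xh\cong\mc S^\chi$, its $\lambda$-isotypic component is $U\lie\cdot h$, and $\lambda$ is a witness representation for $\mc S^\chi$.
\end{lemma}

\begin{proof}
The multiplicity of $V_\lambda$ in $\C[G]$ is $\dim V_\lambda=\dim\chi$. Hence $V_\lambda$ occurs exactly once in $\mc M^\chi$, and $U\lie\cdot h=(\mc M^\chi)_\lambda\oo v$ for some $v\in\chi$. We identify $\mc M^\chi$ with $\mc M^\chi\oo v$. For large $N$ we have $f^Nh\in\mc S^\chi$, and the functional equation at $s=N-1,\dots,0$ gives $h\in\mc S^\chi$. So $\mc P(\lambda)$ maps onto $\mc S^\chi=\D_Xh$, and its rank is at least $\dim\chi$. As $\lie$ spans the tangent spaces of $O$, the space $1\oo V_\lambda$ generates $\mc P(\lambda)|_O$ over $\mc O_O$. So the rank is at most $\dim V_\lambda$.
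\end{proof}

\section{$G$-finite functions on the irreducible reduced spaces}\label{sec:class}

Let $X$ be irreducible and reduced, and divide $G$ by the kernel of its action. We use the same facts from the classification and its tables as \cite{Lor} does (see \cite{SK}, \cite{Kim82}, \cite[Appendix]{Kim03}). The hypersurface $D$ is empty or irreducible. The group $\Gamma$ is abelian, except for $(\SL_5\times\GL_4,\Lambda_2\oo\Lambda_1)$ and the following spaces:
\begin{enumerate}
\item $(\GL_2,\,3\Lambda_1)$, with $\Gamma=S_3$;
\item $(\SL_3\times\GL_2,\,2\Lambda_1\oo\Lambda_1)$, with $\Gamma=S_4$;
\item $(\SL_3\times\SL_3\times\GL_2,\,\Lambda_1\oo\Lambda_1\oo\Lambda_1)$, with $\Gamma=S_3$;
\item $(\SL_6\times\GL_2,\,\Lambda_2\oo\Lambda_1)$, with $\Gamma=S_3$;
\item $(\op E_6\times\GL_2,\,\Lambda_1\oo\Lambda_1)$, with $\Gamma=S_3$.
\end{enumerate}
After Proposition \ref{prop:gfin}, what remains is the two-dimensional irreducible representation $\op{st}$ of $\Gamma$ in each of these cases, and the two three-dimensional ones in case (2). As in \cite{Lor}, the weights listed are those of the linear functions on $X$.

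We recall the model of \cite{KM} for (2)--(5). Let $J$ be the complexified space of Hermitian $3\times3$ matrices over the real normed division algebra of dimension $l=1,2,4,8$, respectively. Then $X=J\oplus J$, and the group is $G'\times\GL_2$, where $G'$ preserves the determinant on $J$. We identify $J$ with its dual by the trace form, and use coordinates that are real and orthonormal on Hermitian matrices. For $\xi=(\xi_1,\xi_2)$ put
\[
C(\xi)=\det(\xi_1X_1+\xi_2X_2),\qquad \dC(\xi)=\det(\xi_1\partial_{X_2}-\xi_2\partial_{X_1}).
\]
In case (1) we take $x_0,\,x_1/\sqrt3,\,x_2/\sqrt3,\,x_3$ as orthonormal coordinates, and put
\begin{align*}
C(\xi)&=x_3\xi_1^3+x_2\xi_1^2\xi_2+x_1\xi_1\xi_2^2+x_0\xi_2^3,\\
\dC(\xi)&=\xi_1^3\partial_{x_0}-3\xi_1^2\xi_2\partial_{x_1}+3\xi_1\xi_2^2\partial_{x_2}-\xi_2^3\partial_{x_3}.
\end{align*}
In every case we denote the coefficients of $C$ by $x_3,\dots,x_0$ in this way. The two cubic forms are $G'$-invariant and transform alike under $\SL_2$, and
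\[
f=\disc C,\qquad f^*(\partial)=\disc\dC,\qquad O=\{f\neq0\}.
\]
The form $C$ is irreducible over $\C(X)$ and $f$ is not a square, so monodromy permutes the roots of $C$ through all of $S_3$.

\subsection{Two-dimensional monodromy: the cases (1)--(5)}

The function below is the function $h$ of \cite[Proposition 4.3]{Lor} in case (1). In the other cases it is the function $h_0$ of \cite[Theorem 4.5]{Lor}, with the names $X_1$ and $X_2$ exchanged.

\begin{theorem}\label{thm:two}
Let $r$ be a root of $C(r,1)=0$ and let $h=x_2+3x_3r$. Then $h$ is $G$-finite, $\D_Xh\cong\mc S^{\op{st}}$, and $U\lie\cdot h\cong\op{triv}\oo V_{(2,1)}$ is a witness representation for $\mc S^{\op{st}}$. We have $f^*(\partial)\cdot f^{s+1}h\doteq b_h(s)f^sh$, where $b_h(s)=(s+1)^2(s+\frac32)^2$ in case \textup{(1)}, and in cases \textup{(2)--(5)}
\begin{align*}
b_h(s)={}&(s+1)^2\Big(s+\frac32\Big)^2\Big(s+\frac{l+1}2\Big)^2\Big(s+\frac{l+2}2\Big)^2\\
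&\cdot\Big(s+\frac{3l+8}{12}\Big)\Big(s+\frac{3l+10}{12}\Big)\Big(s+\frac{3l+14}{12}\Big)\Big(s+\frac{3l+16}{12}\Big).
\end{align*}
\end{theorem}

We prepare the proof with two lemmas. Factor $C=w_1w_2w_3$, with $w_i=p_i\xi_1+q_i\xi_2$, and put
\[
c=p_1p_2p_3,\qquad t_i=q_i/p_i,\qquad [ij]=p_iq_j-p_jq_i.
\]
The field $K=\C(c,t_1,t_2,t_3)$ consists of the rational functions of $(w_1,w_2,w_3)$ that are unchanged when the $w_i$ are multiplied by scalars with product $1$. We regard its elements as algebraic functions on $X$. The group $\SL_2\times S_3$ acts on $K$. Write $\partial_i=\partial/\partial t_i$.

\begin{lemma}\label{lem:rad}
In cases \textup{(2)--(5)}, the operator $c\cdot\dC(1,0)$ acts on $K$ as
\begin{equation}\label{eq:rad}
\partial_1\partial_2\partial_3-\frac l2\sum_{\rm cyc}\frac{1}{t_2-t_3}\,\partial_1(\partial_2-\partial_3)+\frac{l^2}2\sum_{\rm cyc}\frac{1}{(t_1-t_2)(t_1-t_3)}\,\partial_1,
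\end{equation}
where the sums run over the cyclic permutations of $1,2,3$. In case \textup{(1)} it acts as twice the coefficient of $l^2$ in \textup{(\ref{eq:rad})}.
\end{lemma}

\begin{proof}
In case (1), differentiate $C(y,1)=c\prod(y+t_i)$ with respect to $x_0$ and put $y=-t_i$.

In the other cases, $G'$ carries a general pair to a pair of diagonal matrices with $X_1=c^{1/3}I$, so we may compute at such a pair. With $X_1$ held fixed, the $t_i$ are the eigenvalues of $x=c^{-1/3}X_2$, and $c\cdot\dC(1,0)=\det(\partial_x)$. Let $a_i$ be the diagonal entries of $x$, and let $z_1,z_2,z_3$ be the entries in positions $23,31,12$. With $T=2\op{Re}(z_1z_2z_3)$ we have
\[
\det x=a_1a_2a_3-\sum a_i|z_i|^2+T,\qquad \op{tr}x^2=\sum a_i^2+2\sum|z_i|^2,
\]
and therefore
\[
\det(\partial_x)=\partial_{a_1}\partial_{a_2}\partial_{a_3}-\tfrac14\sum\partial_{a_i}\Delta_{z_i}+\tfrac18T(\partial_z).
\]
The characteristic equation gives
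\[
t_1=a_1+\frac{|z_3|^2}{a_1-a_2}+\frac{|z_2|^2}{a_1-a_3}+\frac{T}{(a_1-a_2)(a_1-a_3)}+O(z^4),
\]
and likewise for $t_2,t_3$. So, up to $O(z^4)$, a function $\varphi(t)$ equals
\[
\varphi(a)+\sum_{\rm cyc}|z_1|^2\,\frac{(\partial_2-\partial_3)\varphi(a)}{a_2-a_3}+T\sum_{\rm cyc}\frac{\partial_1\varphi(a)}{(a_1-a_2)(a_1-a_3)}.
\]
Apply $\det(\partial_x)$ and put $z=0$. We have $\Delta_{z_i}|z_i|^2=2l$. We also have $T(\partial_z)T=4l^2$, because $T$ is a sum of $l^2$ square-free monomials with coefficients $\pm2$. This gives (\ref{eq:rad}).
\end{proof}

By $\SL_2$-covariance, every $\dC(\xi)$ preserves $K$, commutes with $S_3$, and lowers the degree in each $w_i$ by one. We only need its leading term where $w_2$ and $w_3$ become proportional. Put
\[
\eps=[23],\qquad \rho=[21][31],\qquad \nabla=\xi_1\partial_{q_1}-\xi_2\partial_{p_1}.
\]
The symbol $O(\eps^k)$ stands for a rational function of the $w_i$ that vanishes to order at least $k$ along $\eps=0$.

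\begin{lemma}\label{lem:lead}
In cases \textup{(2)--(5)}, let $\varphi$ be a polynomial in the $p_i,q_i$ with $\eps^\nu\varphi\in K$. Then
\[
\dC(\xi)(\eps^\nu\varphi)=-\nu(\nu+l-1)\,\eps^{\nu-2}\,w_2(\xi)w_3(\xi)\Big(\nabla\varphi+\frac l2\,\frac{\nabla\rho}{\rho}\,\varphi\Big)+O(\eps^{\nu-1}).
\]
\end{lemma}

\begin{proof}
By $\SL_2$-covariance we may take $\xi=(1,0)$. Put $e=t_3-t_2$ and $t=(t_2+t_3)/2$, so that $\partial_2=\frac12\partial_t-\partial_e$ and $\partial_3=\frac12\partial_t+\partial_e$. The part of (\ref{eq:rad}) that lowers the order in $e$ by two is
\[
-\partial_1\partial_e^2-l\Big(\frac1e\,\partial_1\partial_e+\frac{1}{t_1-t}\,\partial_e^2\Big)-\frac{l^2}{(t_1-t)e}\,\partial_e
=-\Big(\partial_1+\frac l{t_1-t}\Big)\Big(\partial_e^2+\frac le\,\partial_e\Big),
\]
and the rest lowers it by at most one. The last factor sends $e^\nu$ to $\nu(\nu+l-1)e^{\nu-2}$. To obtain the stated form, hold the $p_i$ fixed and use $\eps=p_2p_3e$, $\partial_1=p_1\nabla$ and $\partial_1\rho/\rho=2/(t_1-t)+O(e)$.
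\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
\emph{Step 1: a fourth root of $f^*(\partial)$.} Let $F$ be a binary form of degree $j\in\{1,2\}$ with coefficients in $K$. Apply $\dC(\xi)$ to the coefficients of $F(\eta)$, and then let $(\eta_1,\eta_2)$ act on the result as $(-\partial_{\xi_2},\partial_{\xi_1})$. This transvectant $\Theta F$ is a form in $\xi$ of degree $3-j$, and $\Theta$ commutes with $\SL_2\times S_3$. We claim that
\begin{equation}\label{eq:fourth}
\Theta^4=-12\,f^*(\partial)\quad\text{on linear forms.}
\end{equation}
The coefficients of $\dC$ commute, so it suffices to prove $\Theta^4=-12\disc\dC$ when $\dC$ is a cubic with numerical coefficients. By covariance, homogeneity and density we may take $\xi_1^3+\xi_2^3$, of discriminant $-27$. Then $\Theta$ acts by $\xi_1\mapsto-3\xi_2^2\mapsto-18\xi_1$ and $\xi_2\mapsto3\xi_1^2\mapsto18\xi_2$, which proves the claim.

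\emph{Step 2: symmetry.} Put $\delta=\eps\rho$, so that $\delta^2=f$. The linear forms
\[
u_1=[23]w_1,\qquad u_2=[31]w_2,\qquad u_3=[12]w_3
\]
have sum zero. With $\omega=(-1+\sqrt{-3})/2$, a basis of their span is given by the Lagrange resolvents
\[
L=\tfrac13(u_1+\omega u_2+\omega^2u_3),\qquad M=-\tfrac13(u_1+\omega^2u_2+\omega u_3),
\]
and $u_1=L-M$. The cycle $(123)$ sends $(\delta,L,M)$ to $(\delta,\omega^2L,\omega M)$, and the transposition $(23)$ sends it to $(-\delta,M,L)$.

Let $m\geq0$ be an integer, and let $F$ be a monomial of degree $j$ in $L,M$. Write $\Theta(\delta^mF)$ as $\delta^{m+j-2}$ times a form of degree $3-j$ in $L,M$. The coefficients of this form are $\SL_2$-invariant and have degree zero in each $w_i$. They are constants, since $\SL_2$ is transitive on triples of distinct points of $\mathbb P^1$. The action of $(123)$ now forces $\Theta(\delta^mLM)=0$ and the first of the equations
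\begin{equation}\label{eq:gamma}
\begin{aligned}
\Theta(\delta^mL^j)&=\gamma_j(m)\,\delta^{m+j-2}M^{3-j},\\
\Theta(\delta^mM^j)&=(-1)^j\gamma_j(m)\,\delta^{m+j-2}L^{3-j},
\end{aligned}
\end{equation}
for some $\gamma_j(m)\in\C$. The second follows by applying $(23)$. Consequently
\begin{equation}\label{eq:test}
\Theta(\delta^mu_1^j)=\gamma_j(m)\,\delta^{m+j-2}\,(L^{3-j}+M^{3-j}).
\end{equation}

\emph{Step 3: the scalars.} Consider cases (2)--(5). Lemma \ref{lem:lead} applies to $\delta^mu_1(\eta)^j$, with $\nu=m+j$ and $\varphi=\rho^mw_1(\eta)^j$. Divide (\ref{eq:test}) by $\eps^{\nu-2}$, restrict to $\eps=0$, and evaluate at $w_1=\xi_2$, $w_2=w_3=\xi_1$. At this point
\[
\rho=1,\qquad\nabla\rho=2\xi_1,\qquad\nabla w_1(\eta)=\xi_1\eta_2-\xi_2\eta_1,\qquad L=M=\tfrac{\sqrt{-3}}3\,\xi_1,
\]
and hence
\[
w_2w_3\Big(\nabla\varphi+\frac l2\frac{\nabla\rho}\rho\varphi\Big)=(2m+l+j)\,\xi_1^3\eta_2^j-j\,\xi_1^2\xi_2\,\eta_1\eta_2^{j-1}.
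\]
Letting $\eta$ act as in Step 1 turns this into $j(6m+3l+4j)\,\xi_1^{3-j}$. Therefore
\begin{equation}\label{eq:value}
2\Big(\frac{\sqrt{-3}}3\Big)^{3-j}\gamma_j(m)=-j\,(m+j)(m+j+l-1)(6m+3l+4j).
\end{equation}
By Lemma \ref{lem:rad} and covariance, the operator $\Theta$ of case (1) is a linear combination of those for $l=1,2,4$, namely the combination that extracts twice the leading coefficient of a quadratic in $l$. So (\ref{eq:value}) gives $\gamma_j(m)\doteq m+j$ in case (1).

\emph{Step 4: conclusion.} Put $\beta(k)=\gamma_1(k+1)\gamma_2(k)$. By (\ref{eq:gamma}),
\[
\Theta^2(\delta^{k+1}L)=\beta(k)\delta^kL,\qquad\Theta^2(\delta^{k+1}M)=-\beta(k)\delta^kM.
\]
By (\ref{eq:fourth}), every $u\in\C L+\C M$ then satisfies
\[
-12\,f^*(\partial)\cdot f^{s+1}u=\beta(2s+1)\beta(2s)\,f^su.
\]
Here $\beta(k)\doteq(k+2)^2$ in case (1), and otherwise
\[
\beta(k)\doteq(k+2)^2(k+l+1)^2(6k+3l+8)(6k+3l+10).
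\]
So $\beta(2s+1)\beta(2s)$ is a non-zero multiple of the polynomial in the theorem. Numbering the roots so that $r=-t_1$, we have
\[
h=c\,(t_2+t_3-2t_1)=(u_3-u_2)(1,0).
\]
Lemma \ref{lem:min} now gives $b_h$.

The two coefficients of $u_3-u_2$ are $G'$-invariant and span the $\GL_2$-module $V_{(1,0)}\oo\det=V_{(2,1)}$. The kernel of the action on $X$ projects to scalar cube roots of unity in $\GL_2$, which act trivially on this module. So $h$ is $G$-finite. Its conjugates span the space with basis $L(1,0),M(1,0)$, which is $\op{st}$. Lemma \ref{lem:wit} gives the remaining assertions.
\end{proof}

\subsection{Three-dimensional monodromy: the case (2)}

Here $X$ is the space of pencils $x(\xi)=\xi_1X_1+\xi_2X_2$ of symmetric matrices, and $(g,a)\in\SL_3\times\GL_2$ sends $x(\xi)$ to $g\,x(\xi a)\,g^T$. The kernel of the action is $\{(\zeta I,\zeta I):\zeta^3=1\}$. We write $(3,1)$ for the standard representation of $S_4$ and $(2,1,1)$ for its twist by the sign.

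\begin{theorem}\label{thm:three}
The weights $\lambda^1=\Lambda_1\oo(1,1)$ and $\lambda^2=\Lambda_1\oo(-2,-2)$ are witness representations for $\mc S^{(3,1)}$ and $\mc S^{(2,1,1)}$, respectively. All non-zero $h_1\in(\mc S^{(3,1)})_{\lambda^1}$ and $h_2\in(\mc S^{(2,1,1)})_{\lambda^2}$ satisfy
\[
b_{h_1}(s)=(s+1)^4\Big(s+\frac32\Big)^4\Big(s+\frac56\Big)^2\Big(s+\frac76\Big)^2,\qquad b_{h_2}(s)=b_{h_1}\Big(s-\frac12\Big).
\]
\end{theorem}

Again we begin with two lemmas. Let $Y\subset X$ be the $8$-dimensional space of block diagonal pencils
\[
\op{diag}(p\xi_1+q\xi_2,\ \xi_1B_1+\xi_2B_2),
\]
where $B_1,B_2$ are symmetric $2\times2$ matrices. The formula for the discriminant of a product gives
\[
f|_Y=R^2Q,\qquad R=\det(qB_1-pB_2),\qquad Q=\disc\det(\xi_1B_1+\xi_2B_2).
\]
Let $\dC_Y$ be obtained from $\dC$ by setting the derivatives in the off-block entries equal to zero. Then $\disc\dC_Y=(R^2Q)^*(\partial)$.

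Call a holomorphic germ $F=(F_1,F_2,F_3)^T$ at a point of $Y\cap O$ \emph{equivariant} if $F(gxg^T)=gF(x)$ for $g\in\SL_3$ near $1$. The operators $\dC(\xi)$ preserve such germs. Choose a branch of $R^{1/2}$, and put $F^\flat=R^{1/2}\,F_1|_Y$.

\begin{lemma}\label{lem:res}
For every equivariant germ $F$ we have $(\dC(\xi)F)^\flat=\dC_Y(\xi)F^\flat$.
\end{lemma}

\begin{proof}
It suffices to check this at a given point of $Y\cap O$ for general $\xi$. The assertion is invariant under $\SL_2$. It is also invariant under block diagonal elements of $\GL_3$, which multiply $R$ by a constant and multiply $\dC$ and $\dC_Y$ by a common constant. So we may take $\xi=(1,0)$ and fix $X_1=I$. Then $F$ is an $\op{SO}_3$-equivariant germ in $x=X_2\in J$. On the space $J'$ of block diagonal matrices,
\[
R=(x_{11}-x_{22})(x_{11}-x_{33})-x_{23}^2.
\]
We have to show that $\flat$ intertwines the operators $\det(\partial_x)$ of $J$ and $J'$.

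Let $\Delta=\sum\partial_{ii}^2+\frac12\sum_{i<j}\partial_{ij}^2$ be the Laplacian of $J$, where $\partial_{ij}=\partial/\partial x_{ij}$, and let $\Delta'$ be that of $J'$. In orthonormal coordinates $[\Delta,x_k]=2\partial_{x_k}$, so
\[
[\Delta,[\Delta,[\Delta,\det x]]]=48\det(\partial_x),
\]
and similarly on $J'$. Both $\Delta$ and multiplication by $\det x$ preserve $\op{SO}_3$-equivariant germs, and the latter commutes with $\flat$. So it is enough to prove that $(\Delta F)^\flat=\Delta'F^\flat$ for all such germs. Using $\op{SO}_2$, we may check this at a point $t=\op{diag}(t_1,t_2,t_3)$ with distinct entries.

For $j=2,3$ put $r_j=(t_1-t_j)^{-1}$, and let $k_\theta$ be the rotation by $\theta$ in the $(1,j)$-plane. Differentiating $F(k_\theta tk_\theta^T)=k_\theta F(t)$ twice at $\theta=0$ gives
\[
(t_1-t_j)^2\,\partial_{1j}^2F_1-2(t_1-t_j)(\partial_{11}-\partial_{jj})F_1=-F_1.
\]
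Hence, at $t$,
\begin{equation}\label{eq:lap}
\Delta F_1=\Delta'F_1+\sum_{j=2,3}\Big(r_j(\partial_{11}-\partial_{jj})-\tfrac12r_j^2\Big)F_1.
\end{equation}
The logarithmic derivatives of $R^{1/2}$ at $t$ with respect to $x_{11},x_{22},x_{33},x_{23}$ are $\frac12(r_2+r_3),-\frac12r_2,-\frac12r_3,0$, and
\[
\frac{\Delta'R^{1/2}}{R^{1/2}}=-\frac{(r_2-r_3)^2}4-\frac{r_2^2}4-\frac{r_3^2}4-\frac{r_2r_3}2=-\frac{r_2^2+r_3^2}2.
\]
By the product rule, the right side of (\ref{eq:lap}) is $R^{-1/2}\Delta'(R^{1/2}F_1)$.
\end{proof}

A symmetric $2\times2$ matrix $B=(b_{ij})$ has unitary coordinates
\[
y=\tfrac1{\sqrt2}\big(b_{11}+b_{22},\ \sqrt{-1}\,(b_{11}-b_{22}),\ 2\sqrt{-1}\,b_{12}\big),
\]
in which $2\det B=y\cdot y=\sum y_k^2$. Let $y,z\in\C^3$ correspond to $B_1,B_2$. From now on we rescale $R$ and $Q$ by non-zero constants, so that
\[
R=(qy-pz)\cdot(qy-pz),\qquad Q=v\cdot v,\qquad\text{where }v=y\times z.
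\]

\begin{lemma}\label{lem:norm}
For integers $i,j\geq0$, the Gaussian norm on $Y$ satisfies
\[
\|R^iQ^j\|=2^{i+j}\,i!\,j!\,(2i+2j+1)!!.
\]
\end{lemma}

\begin{proof}
For fixed $p,q$, put $\tau^2=|p|^2+|q|^2$. A unitary change of $(y,z)$ replaces $qy-pz$ by $\tau y$. The Gaussian mean of $\tau^{4i}$ over $\C^2$ is $(2i+1)!$. Moreover $\|(y\cdot y)^i\|^2=(2i+1)!$, because $\Delta_y(y\cdot y)^i=2i(2i+1)(y\cdot y)^{i-1}$. Thus $\|R^i\|=(2i+1)!$, which is the case $j=0$.

By adjointness, the general case follows by induction from
\begin{equation}\label{eq:Q}
Q^*(\partial)\cdot R^iQ^{j+1}=(2j+2)^2(2i+2j+3)^2\,R^iQ^j.
\end{equation}
This identity is $\SL_2$-invariant and involves no derivatives in $p,q$, so we may take $(p,q)=(0,1)$. Then $\psi=R^iQ^j=(y\cdot y)^iQ^j$ has degree $2i+2j$ in $y$ and degree $2j$ in $z$. Also $v\cdot\grad_y\psi=0$ and $y\cdot\grad_z\psi=0$. Together with $\grad_zQ=2\,v\times y$, $\curl_y(v\times y)=3v$ and $\curl_zv=2y$, this gives
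\begin{align*}
\grad_z(\psi Q)&=(2j+2)\,\psi\,v\times y, & \curl_y(\psi\,v\times y)&=(2i+2j+3)\,\psi v,\\
\curl_z(\psi v)&=(2j+2)\,\psi y, & \op{div}_y(\psi y)&=(2i+2j+3)\,\psi.
\end{align*}
Since $Q^*(\partial)=(\partial_y\times\partial_z)\cdot(\partial_y\times\partial_z)=\op{div}_y\curl_z\curl_y\grad_z$, we obtain (\ref{eq:Q}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
\emph{Step 1: the functions.} Take $x^0=\op{diag}(\xi_1,\xi_2,-\xi_1-\xi_2)\in Y\cap O$. Its stabilizer $H$ is finite, as $\dim G=\dim X$. The signed permutation matrices $g$ of determinant $1$ form the rotation group $S_4$ of the cube, acting on $\C^3$ by $(2,1,1)$. They preserve the plane of traceless diagonal matrices, and act on it with determinant $\op{sign}(g)$. So each extends to an element $(g,a)$ that fixes $x^0$, with $\det a=\op{sign}(g)$. These $24$ elements make up $H=\Gamma$.

Let $e_1=(1,0,0)^T$, and define an equivariant germ $E$ at $x^0$ by
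\[
E((g,a)\cdot x^0)=\det(a)\,g\,e_1\qquad\text{for $(g,a)$ near $1$.}
\]
Its components are matrix coefficients of the representation $(g,a)\mapsto\det(a)g$ of $G$, whose restriction to $\Gamma$ is $(3,1)$. They are therefore $G$-finite, span $V_{\lambda^1}$, and have monodromy $(3,1)$. As $f^{1/2}$ has weight $(3,3)$ and monodromy $\op{sign}$, the components of $f^{-1/2}E$ span $V_{\lambda^2}$ and have monodromy $(2,1,1)$.

\emph{Step 2: existence of the equation.} The matrix $g_0=\op{diag}(1,-1,-1)$ fixes both $x^0$ and $e_1$, so $E(g_0xg_0^T)=g_0E(x)$. For an integer $s\geq0$, the germs $f^*(\partial)\cdot f^{s+1}E$ and $f^sE$ therefore both satisfy
\[
F((g,a)\cdot x)=\det(a)^{6s+1}gF(x)
\]
for $(g,a)$ near $1$ and for $(g,a)=(g_0,1)$. Such a germ is determined by $F(x^0)$. This vector is fixed by $g_0$, so it lies in $\C e_1$. Hence
\begin{equation}\label{eq:E}
f^*(\partial)\cdot f^{s+1}E=b(s)\,f^sE
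\end{equation}
for a scalar $b(s)$.

\emph{Step 3: restriction to $Y$.} The pairs $(g,a)$ with $g$ block diagonal form a group of dimension $8$, so the orbit of $x^0$ under this group is open in $Y$. Such a pair, if near $1$, multiplies $E_1$ by $g_{11}\det a$ and $R$ by $(g_{11}\det a)^2$. Hence $E_1|_Y\doteq R^{1/2}$, that is, $E^\flat\doteq R$. By Lemma \ref{lem:res}, equation (\ref{eq:E}) becomes
\[
(R^2Q)^*(\partial)\cdot R^{2s+3}Q^{s+1}\doteq b(s)\,R^{2s+1}Q^s,
\]
with a constant independent of $s$. Take the inner product with $R^{2s+1}Q^s$ and apply Lemma \ref{lem:norm}:
\[
b(s)\doteq\frac{\|R^{2s+3}Q^{s+1}\|^2}{\|R^{2s+1}Q^s\|^2}=\big[\,8(2s+2)(2s+3)(s+1)(6s+5)(6s+7)(6s+9)\,\big]^2.
\]
This is a non-zero multiple of the first polynomial in the theorem.

Thus (\ref{eq:E}) holds identically in $s$, and replacing $s$ by $s-\frac12$ gives the equation for $f^{-1/2}E$. By Lemma \ref{lem:min}, every non-zero linear combination of the components of $E$, or of $f^{-1/2}E$, has the asserted Bernstein--Sato polynomial. All the roots are negative. Lemma \ref{lem:wit} shows that these two spaces of functions are $(\mc S^{(3,1)})_{\lambda^1}$ and $(\mc S^{(2,1,1)})_{\lambda^2}$, and that $\lambda^1$ and $\lambda^2$ are witness representations.
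\end{proof}

\end{document}
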